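\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,times}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{\bf Sharp Bias Bounds for Misspecified Mobility in Air Pollution Studies with Multivariate Continuous Treatments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much bias errors in mobility data can cause in estimates of the health effects of air pollution. Shin, Braun, Irene, Audirac and Antonelli evaluated this bias for one pollutant, a linear response, and three specific errors in the share of time spent at home. We give the exact bias for an arbitrary error in that share, any number of pollutants, and any basis expansion. In their model we find the smallest constant bounding the bias by the root mean squared error of the weights, for all effect sizes and all nonnegative correlations between residential and mobility-based exposure. We then let the whole mobility network be wrong, with errors that may depend on the exposures. For linear responses we obtain a bound that does not grow with the number of destinations, and we prove that no estimator has a smaller worst-case bias. We also construct an estimator attaining the exact minimax bias in a finer class of models. When the errors are unrelated to exposure, one added regressor removes the bias. In the original model it multiplies the conditional variance by at most $2/(1+\rho)$, where $\rho$ is the correlation between the two exposures.
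\end{abstract}

\section{Introduction}

People breathe the air of every place they visit, so assigning exposure by home address can distort estimates of health effects \citep{setton}. \citet{shin} address this with an exposure mapping \citep{aronow} built from cell phone data. The outcome of a zip code depends on its residential exposure $W$ and on a travel-weighted average $G$ of exposures elsewhere, in proportions $\tau$ and $1-\tau$. These weights are estimated, often from a population other than the one under study. The usefulness of the approach therefore depends on how sensitive it is to errors in them.

The main theoretical results of \citet[Section 4]{shin} concern this question. They assume one pollutant, a linear response, correct destinations, and weights independent of the exposures. Starting from a general moment expression, they evaluate the asymptotic bias when $\tau$ is wrong by a constant factor, when it has Berkson error, and when it has classical error and $W$ and $G$ are uncorrelated. They argue informally that the last case is the least favorable, that classical error is conservative, and that imperfect mobility data are better than none. Errors in the destinations and nonlinear responses are studied only numerically.

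Misspecified interference has also been studied in other settings \citep{savje}. \citet{weinstein} sharply bound the bias of Horvitz--Thompson estimators under a wrong network in experiments with discrete exposure levels. \citet{schroder} give sharp bounds for binary treatments when the ratio of true to assumed exposure propensities is bounded. For regression, \citet{betz} bound the bias from nondifferential error in a spatial weights matrix, and \citet{marray} corrects for sampled links. These results do not identify the worst-case bias of a shift in continuous, spatially correlated exposures under a given amount of mobility error. The closest general tool is the omitted variable bias formula of \citet{chernozhukov}, which we use in Section~\ref{sec:network}.

In this paper we find that worst case. Theorem~\ref{thm:exact} gives the bias of the multivariate basis expansion estimator under any error in $\tau$, and contains the three earlier results. Theorem~\ref{thm:constant} gives the optimal distribution-free constant in the original model. Together they show which of the informal conclusions above are true. Theorem~\ref{thm:network} drops the assumptions of correct destinations and independence, with a constant that no estimator can improve. Theorem~\ref{thm:minimax} gives an estimator of minimax bias, and Corollary~\ref{cor:zero} shows that under the assumptions of \citet{shin} the bias can be removed entirely. Proofs are in the appendices.

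\section{Potential outcomes and estimands}\label{sec:setting}

\subsection{True and measured mobility}

For a randomly chosen zip code, let $Z=(Z_0',\dots,Z_K')'$ collect the exposures $Z_j\in\mathbb R^q$ at home ($j=0$) and at $K$ possible destinations. Let $p^*$ and $p$ be the true and measured shares of time spent at these locations. Both are probability vectors. The measured quantities of \citet{shin} are
\[
W=Z_0,\qquad \tau=p_0,\qquad G=\frac{1}{1-\tau}\sum_{j\ge1}p_jZ_j,\qquad
\bar Z=\sum_{j\geq 0}p_jZ_j=\tau W+(1-\tau)G,
\]
where $G$ may be any average over destinations if $\tau=1$. A star denotes the corresponding quantity under $p^*$. We observe $(Y,Z,p,X)$, where $X$ contains covariates. Write $U=(p,p^*,X)$ and $\|f\|=(\E f^2)^{1/2}$. We assume no unmeasured confounding once true mobility is accounted for.

\begin{assumption}[Mean unconfoundedness]
The observed outcome is $Y=Y(Z)$, it is square integrable, and $\E\{Y(z)\mid Z,U\}=m^*(z,U)$ for every $z$.
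\end{assumption}

\subsection{Estimands and estimators}

A policy adds to $Z$ a vector $\boldsymbol\Delta$ that is fixed or is a function of $X$; this is a shift intervention in the sense of \citet{haneuse}. For a function $f$ of $(Z,U)$ put
\[
\omega[f]=\E\{f(Z+\boldsymbol\Delta,U)-f(Z,U)\}.
\]
The estimand is $\omega=\omega[m^*]$, the population version of the one in \citet{shin}. The shift is \emph{uniform} if the same $\Delta\in\mathbb R^q\setminus\{0\}$ is added at every location.

A \emph{working model} $\cS$ is the span of finitely many square integrable regressors that are functions of $(Z,p,X)$ and are linearly independent in $L^2$. With $\widehat m$ the least squares fit in $\cS$, the estimator is
\[
\widehat\omega_{\cS}=\frac1n\sum_{i=1}^n\big\{\widehat m(Z_i+\boldsymbol\Delta_i,p_i,X_i)-\widehat m(Z_i,p_i,X_i)\big\}.
\]
We assume that the sample averages entering this estimator converge in probability to finite expectations, as they do for independent zip codes or an ergodic spatial process. Then $\widehat\omega_\cS$ converges to $\omega[m_\cS]$, where $m_\cS$ is the projection of $m^*$ on $\cS$. By \emph{bias} we mean the probability limit of an estimator minus $\omega$.

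\section{Misspecification of weights}\label{sec:weights}

In this section the destinations are correct, so $G=G^*$, and the error $\delta=\tau^*-\tau$ is arbitrary. As in \citet{shin}, the pair $(\tau,\tau^*)$ is independent of $(W,G)$ and of their shifts $(\Delta_w,\Delta_g)$. For vectors of basis functions $\phi_w=\phi_w(W)$ and $\phi_g=\phi_g(G)$, let
\begin{equation}\label{eq:model}
m^*=\tau^*\beta_w'\phi_w+(1-\tau^*)\beta_g'\phi_g ,
\end{equation}
and let the regressors be $\tau\phi_w$ and $(1-\tau)\phi_g$. After a linear change of each basis, $\E\phi_w\phi_w'$ and $\E\phi_g\phi_g'$ are identity matrices. Put $C=\E\phi_w\phi_g'$ and $d_w=\E\{\phi_w(W+\Delta_w)-\phi_w(W)\}$, and define $d_g$ likewise.

The \emph{scalar model} is the case treated by \citet{shin}. In it $\phi_w=W$ and $\phi_g=G$ have mean zero, variance one and correlation $\rho\in(-1,1)$, and both are shifted by one.

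\subsection{Exact bias formula}

Define
\[
\mu=\E\tau,\quad s=\E\tau^2,\quad r=\E(1-\tau)^2,\quad u=\E\tau(1-\tau),\quad v=\Var\tau=sr-u^2,
\]
and assume $v>0$. Let $\ell(\tau)$ be the best linear predictor of $\tau^*$ from $\tau$, and put $\ell_0=\ell(0)$ and $\ell_1=1-\ell(1)$. Both are zero when the weights are correct.

\begin{theorem}\label{thm:exact}
Let $(\xi_w,\xi_g)$ be the unique solution of
\begin{equation}\label{eq:xi}
\begin{pmatrix}sI&uC\\ uC'&rI\end{pmatrix}\begin{pmatrix}\xi_w\\ \xi_g\end{pmatrix}
=\begin{pmatrix}d_w-Cd_g\\ d_g-C'd_w\end{pmatrix},
\end{equation}
and set $c_w=\beta_w'\xi_w$ and $c_g=\beta_g'\xi_g$. For every joint distribution of $(\tau,\tau^*)$,
\begin{equation}\label{eq:exact}
\bias=-v\,(c_w\ell_0+c_g\ell_1),
\end{equation}
and
\begin{equation}\label{eq:N}
|\bias|\le N\|\delta\|,\qquad N^2=v\,(sc_w^2+rc_g^2+2uc_wc_g).
\end{equation}
If $\tau$ is bounded away from $0$ and $1$, some $\tau^*\in[0,1]$ with $\|\delta\|>0$ gives equality in \eqref{eq:N}.
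\end{theorem}

The misspecification thus acts through two numbers, however many pollutants and basis functions there are. In the scalar model, with $D=sr-\rho^2u^2=v+(1-\rho^2)u^2$, the formula is
\begin{equation}\label{eq:scalar}
\bias=-(1-\rho)\frac{v}{D}\big\{\beta_w(r-\rho u)\,\ell_0+\beta_g(s-\rho u)\,\ell_1\big\}.
\end{equation}

\subsection{The optimal constant}

The constant $N$ depends on the distribution of $\tau$. Its supremum has a closed form.

\begin{theorem}\label{thm:constant}
Consider the scalar model with $0\le\rho<1$. Let $b=\max(|\beta_w|,|\beta_g|)>0$. Let $t\in[-1,1]$ be the ratio of the coefficient of smaller absolute value to the other one, and let $L=(1-t\rho)^2/(1-\rho^2)$. For every joint distribution of $(\tau,\tau^*)$,
\[
|\bias|\le(1-\rho)\,b\,\psi(L)\,\|\tau^*-\tau\|,\qquad
\psi(L)=\begin{cases}1,&L\le2,\\[2pt] \dfrac{L}{2\sqrt{L-1}},&L>2.\end{cases}
\]
For every such $(\rho,\beta_w,\beta_g)$, the constant $(1-\rho)b\,\psi(L)$ is the smallest possible.
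\end{theorem}

If $\beta_w=\beta_g=\beta$, then $L\le1$ and the bound is
\begin{equation}\label{eq:equal}
|\bias|\le(1-\rho)\,|\beta|\,\|\tau^*-\tau\|.
\end{equation}
If $\beta_w\ne\beta_g$, the optimal constant is asymptotic to $|\beta_w-\beta_g|\sqrt{(1-\rho)/8}$ as $\rho\to1$. High correlation therefore gives much weaker protection when the two effects differ.

\subsection{Scalar multiplication and measurement error}

Berkson error gives $\ell(\tau)=\tau$, so the bias in \eqref{eq:exact} is zero. If $\tau^*=c\tau$, then $\ell_0=0$ and $\ell_1=1-c$, and \eqref{eq:scalar} reduces to the formula in Section 4.1 of \citet{shin}. Since $v\le D$ and $|s-\rho u|\le s+u\le1$,
\[
|\bias|\le(1-\rho)\,|1-c|\,|\beta_g|.
\]
For $c\le1$ this is sharp, because a Bernoulli $\tau$ has $u=0$, $D=v$ and $s=\mu$, and $\mu$ can tend to one. The value $0.05|\beta_g|$ suggested by \citet{shin} for $0.5<c<1.5$ and $\rho>0.4$ is therefore not a uniform bound. The bias can approach $0.3|\beta_g|$ in that range.

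Now let $\tau=\tau^*+\eta$, where $\eta$ has mean zero and variance $\sigma_\eta^2$ and is uncorrelated with $\tau^*$. Then $\ell_0=\mu\sigma_\eta^2/v$ and $\ell_1=(1-\mu)\sigma_\eta^2/v$. For every $\rho$,
\begin{equation}\label{eq:classical}
\bias=-\frac{(1-\rho)\sigma_\eta^2}{D}\big\{\beta_w\mu(r-\rho u)+\beta_g(1-\mu)(s-\rho u)\big\}.
\end{equation}
When $\beta_w=\beta_g=\beta$, the identity $\mu r+(1-\mu)s=u+2v$ turns this into
\[
\bias=-\beta\sigma_\eta^2\,\frac{2v+(1-\rho)u}{v/(1-\rho)+(1+\rho)u^2}.
\]
Its sign is opposite to that of $\beta$ and its size decreases in $\rho$. So for equal effects the error is conservative, and $\rho=0$ is the worst nonnegative correlation.

Both conclusions can fail for unequal effects of the same sign. Take $\tau^*\equiv0.9$, $\eta=\pm0.01$ with equal probabilities, $\beta_w=1$ and $\beta_g=0.1$. Then \eqref{eq:classical} is about $-2.10\,\sigma_\eta^2$ at $\rho=0$ and $+3.21\,\sigma_\eta^2$ at $\rho=0.8$. The second bias is larger and points away from the null.

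\subsection{Comparison with ignoring mobility}

In the scalar model, regression on $W$ alone has bias $-(1-\rho)\beta_g\E(1-\tau^*)$. Comparing this with \eqref{eq:equal} shows when imperfect weights are worth using.

\begin{corollary}\label{cor:ignore}
In the scalar model let $0\le\rho<1$ and $\beta_w=\beta_g\ne0$. If $\|\tau^*-\tau\|\le\E(1-\tau^*)$, then using the misspecified weights gives no larger absolute bias than ignoring mobility. The statement is false if $\E(1-\tau^*)$ is multiplied by any constant greater than one.
\end{corollary}

\section{Misspecification of the mobility network}\label{sec:network}

We now let all of $p$ be wrong and drop the independence between mobility and exposure.

\subsection{General bias bound}

For a working model $\cS$ define
\[
V_\cS=\max\{\omega[f]^2:\ f\in\cS,\ \|f\|\le1\},
\]
and assume $V_\cS>0$. This quantity can be estimated from the regressors. Suppose that, given all $(Z_i,U_i)$, the outcomes are uncorrelated with common variance $\sigma_y^2$. Then $n$ times the conditional variance of $\widehat\omega_\cS$ tends to $\sigma_y^2V_\cS$.

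\begin{assumption}[Overlap]\label{as:overlap}
There is $\bar V<\infty$ such that $\omega[f]^2\le\bar V\|f\|^2$ for all $f\in\cS+\spn(m^*)$.
\end{assumption}

This is a quantitative form of positivity. Suppose that, given $U$, the law of $Z+\boldsymbol\Delta$ has a square integrable density $R$ with respect to the law of $Z$. Then $\omega[f]=\E\{(R-1)f\}$, so $\bar V=\E(R-1)^2$ works for all response functions.

We measure the misspecification by
\begin{equation}\label{eq:E}
\cE=\|m^*-m\|,\qquad\text{where }m\in\cS\text{ is any function with }\omega[m]=\omega .
\end{equation}
Such an $m$ exists because $V_\cS>0$. For example, take a uniform shift and $m^*=X'\gamma+\beta'\bar Z^*$. If $\cS$ contains $X$ and $\bar Z$, we may take $m=X'\gamma+\beta'\bar Z$. Then $\cE=\|\beta'(\bar Z^*-\bar Z)\|$ is the error in time-weighted exposure, on the outcome scale. If instead $m^*=X'\gamma+\tau^*\beta_w'W+(1-\tau^*)\beta_g'G^*$, and the regressors are $X$, $\tau W$ and $(1-\tau)G$, we may take
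\[
m=X'\gamma+\frac{\E\tau^*}{\E\tau}\,\tau\beta_w'W+\frac{\E(1-\tau^*)}{\E(1-\tau)}\,(1-\tau)\beta_g'G .
\]

\begin{lemma}\label{lem:general}
Under Assumption~\ref{as:overlap}, the estimator $\widehat\omega_\cS$ satisfies $|\bias|\le\cE\{V_\cS(1-V_\cS/\bar V)\}^{1/2}$.
\end{lemma}

The lemma places no restriction on the form of $m^*$ or of the regressors. It is a rearrangement of the Cauchy--Schwarz bound that follows from Theorem 2 of \citet{chernozhukov}, and we include a proof for completeness. What remains is to control $V_\cS$ and $\bar V$ through the spatial structure, and to decide whether errors in time shares can attain the bound.

\subsection{Linear model}

Let the shift be uniform. Suppose that $m^*$ and all members of $\cS$ are affine in $Z$, with coefficients that may depend on $U$. This allows different effects at home and away, and interactions with covariates. Write $A\preceq B$ if $B-A$ is positive semidefinite, and let $\one$ be the vector of $K+1$ ones.

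\begin{assumption}[Shared exposure variation]\label{as:shared}
There are $\kappa\in(0,1)$, a positive definite $q\times q$ matrix $\Sigma$, and a matrix $\Pi$ such that the coordinates of $\bar Z-\Pi X$ lie in $\cS$ and
\[
\E(\bar Z-\Pi X)(\bar Z-\Pi X)'\preceq\Sigma,\qquad
\Cov(Z\mid U)\succeq\kappa\,(\one\one'\otimes\Sigma)\quad\text{almost surely}.
\]
\end{assumption}

The second condition says that a fraction $\kappa$ of the exposure variance is common to all locations and is not explained by mobility or covariates. It holds if each $Z_j$ is the sum of a regional term $F$ and a local term, where $\Cov(F\mid U)\succeq\kappa\Sigma$ and $F$ is conditionally uncorrelated with the local terms. The local terms may depend on one another and on the mobility errors in any way. The scalar model with $Z=(W,G)'$ satisfies the assumption with $\Sigma=1$ and $\kappa=(1+\rho)/2$.

\begin{theorem}\label{thm:network}
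In this linear setting let Assumption~\ref{as:shared} hold, and define
\[
\Psi(\kappa)=\begin{cases}\sqrt{1-\kappa},&\kappa\ge1/2,\\[2pt] 1/(2\sqrt\kappa),&\kappa<1/2.\end{cases}
\]
\begin{enumerate}
\item[(a)] The estimator $\widehat\omega_\cS$ satisfies $|\bias|\le\Psi(\kappa)\,(\Delta'\Sigma^{-1}\Delta)^{1/2}\,\cE$.
\item[(b)] Suppose also that $m^*=X'\gamma+\beta'\bar Z^*$, that the coordinates of $X$ lie in $\cS$, and that $\E\{(Z_j-\Pi X)(Z_j-\Pi X)'\mid U\}\preceq\Sigma$ for all $j$. With $\TV=\frac12\sum_j|p_j^*-p_j|$,
\[
|\bias|\le2\sqrt{1-\kappa}\;\Psi(\kappa)\,\big(\Delta'\Sigma^{-1}\Delta\cdot\beta'\Sigma\beta\big)^{1/2}\,\|\TV\| .
\]
\item[(c)] For every $\kappa\in(0,1)$, neither constant can be lowered for the estimator of \citet{shin}, even in the scalar model. The constant in (a) cannot be lowered by using any other estimator, even when $q=K=1$.
\end{enumerate}
\end{theorem}

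For $\kappa\ge1/2$ the leading constant in (b) is $2(1-\kappa)$, which equals $1-\rho$ in the scalar model. Thus \eqref{eq:equal} extends, with no loss in the constant, to wrong destinations, several pollutants, and errors that depend on exposure. The bounds do not involve $K$.

\section{Estimation}\label{sec:estimation}

\subsection{An estimator with minimax bias}

Theorem~\ref{thm:network} takes the worst case over all exposure distributions with a given $\kappa$. If more is known about that distribution, one can do better by combining a small working model with a richer one. Convex combinations of short and long regressions also arise in bias-aware inference \citep{armstrong}, where they trade bias against variance. Here the combination balances two sources of bias. We return to general responses and shifts.

\begin{theorem}\label{thm:minimax}
Let $0<V_0\le V_1\le\bar V$ and $\cE>0$, and put
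\[
B=\cE\left\{\frac{V_0(\bar V-V_1)}{V_0+\bar V-V_1}\right\}^{1/2},\qquad
\alpha=\frac{V_0}{V_0+\bar V-V_1}.
\]
\begin{enumerate}
\item[(a)] Let $\cS_0\subseteq\cS_1$ be working models with $V_{\cS_0}=V_0$ and $V_{\cS_1}=V_1$. Suppose that $\cS_1$ satisfies Assumption~\ref{as:overlap} and that \eqref{eq:E} holds for some $m\in\cS_0$. Then $(1-\alpha)\widehat\omega_{\cS_0}+\alpha\widehat\omega_{\cS_1}$ has $|\bias|\le B$.
\item[(b)] If $V_1<\bar V$, there are two distributions satisfying the conditions of (a) with
\begin{gather*}
q=K=1,\qquad\Delta=1,\qquad m^*=\beta\bar Z^*,\qquad m=\beta\bar Z,\\
\cS_0=\spn(\bar Z),\qquad\cS_1=\spn(W,G),\qquad\Cov(Z\mid U)\succeq\one\one'/\bar V,
\end{gather*}
under which the observed data have the same law and the values of $\omega=\beta$ differ by $2B$. Hence every estimator based on $n$ independent observations has expected absolute error at least $B$ under one of them, for every $n$. Any probability limit is also at distance at least $B$ from $\omega$ under one of them.
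\end{enumerate}
\end{theorem}

So $B$ is the exact minimax bias for every value of $(V_0,V_1,\bar V,\cE)$. It is never larger than the bound that Lemma~\ref{lem:general} gives for either fit alone with the same $\cE$. The weight $\alpha$ does not depend on $\cE$, and $V_0$ and $V_1$ may be replaced by consistent estimates. Only $\bar V$ has to be supplied as a sensitivity parameter.

\subsection{Removing the bias}

The bound $B$ vanishes when $V_1=\bar V$. This can be arranged when the true weights carry no information on exposure beyond the measured ones. The device is to add a weighting function as a regressor, as in doubly robust estimation \citep{scharfstein,bang}.

\begin{corollary}\label{cor:zero}
In each of the following cases $\widehat\omega_{\cS_1}$ has zero bias, whatever the size of the mobility errors.
\begin{enumerate}
\item[(i)] The model is that of Section~\ref{sec:weights}, the vector $\phi=(\phi_w',\phi_g')'$ has a nonsingular second moment matrix, and $\cS_1$ is obtained by adding the unweighted regressors $\phi$.
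\item[(ii)] The setting is that of Theorem~\ref{thm:network}. The mean $\nu=\E(Z\mid U)$ and the nonsingular matrix $\Omega=\Cov(Z\mid U)$ depend only on $(p,X)$, and $\cS_1$ is obtained by adding to $\cS$ the regressor
\[
a=(\one\otimes\Delta)'\Omega^{-1}(Z-\nu).
\]
In this case $V_{\cS_1}\le V_\cS/\kappa$.
\item[(iii)] The response $m^*$ is arbitrary, $Z$ is independent of $p^*$ given $(p,X)$, the density ratio $R$ exists and is square integrable, and $\cS_1$ contains $R-1$.
\end{enumerate}
\end{corollary}

Case (i) needs no additional modeling. In the scalar model, case (ii) says that it suffices to add the single regressor $W+G$. This removes the bias for every $\tau^*$ and every $(\beta_w,\beta_g)$. It multiplies the limiting conditional variance by at most $2/(1+\rho)$, an increase of about $5\%$ at $\rho=0.9$.

\section{Discussion}

The bias from misspecified mobility is governed by the size of the error and by how much exposure variation is shared among the places people visit. We have found the optimal form of this dependence, both for the estimator of \citet{shin} and among all estimators. The results support their view that the approach is robust when exposures are highly correlated. They also show that the direction of the bias cannot be taken for granted when effects at home and away differ. Adding unweighted exposures to the regression is an inexpensive safeguard.

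Several limitations remain. Our upper bounds concern asymptotic bias. The closed form in Theorem~\ref{thm:constant} requires $\rho\ge0$. For negative $\rho$ we have the exact constant for each distribution of $\tau$ bounded away from $0$ and $1$, and its supremum for equal effects. The lower bound in Theorem~\ref{thm:minimax} is a worst case over a class, and a particular data distribution may permit a narrower range of effects. Cases (ii) and (iii) of Corollary~\ref{cor:zero} treat the added regressor as known, and we have not analyzed the effect of estimating it. Finally, we have not reanalyzed the Medicare data, which are not public.

\begin{thebibliography}{99}

\bibitem[Armstrong et al.(2020)]{armstrong}
Armstrong, T. B., Koles\'ar, M., and Kwon, S. (2020). Bias-aware inference in regularized regression models. arXiv:2012.14823.

\bibitem[Aronow and Samii(2017)]{aronow}
Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. \emph{Annals of Applied Statistics}, 11:1912--1947.

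\bibitem[Bang and Robins(2005)]{bang}
Bang, H. and Robins, J. M. (2005). Doubly robust estimation in missing data and causal inference models. \emph{Biometrics}, 61:962--973.

\bibitem[Betz et al.(2021)]{betz}
Betz, T., Cook, S. J., and Hollenbach, F. M. (2021). Bias from network misspecification under spatial dependence. \emph{Political Analysis}, 29:260--266.

\bibitem[Chernozhukov et al.(2021)]{chernozhukov}
Chernozhukov, V., Cinelli, C., Newey, W. K., Sharma, A., and Syrgkanis, V. (2021). Long story short: Omitted variable bias in causal machine learning. arXiv:2112.13398.

\bibitem[Haneuse and Rotnitzky(2013)]{haneuse}
Haneuse, S. and Rotnitzky, A. (2013). Estimation of the effect of interventions that modify the received treatment. \emph{Statistics in Medicine}, 32:5260--5277.

\bibitem[Marray(2024)]{marray}
Marray, K. (2024). Estimating spillover effects from sampled connections. arXiv:2410.17154.

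\bibitem[S\"avje(2024)]{savje}
S\"avje, F. (2024). Causal inference with misspecified exposure mappings: Separating definitions and assumptions. \emph{Biometrika}, 111:1--15.

\bibitem[Scharfstein et al.(1999)]{scharfstein}
Scharfstein, D. O., Rotnitzky, A., and Robins, J. M. (1999). Adjusting for nonignorable drop-out using semiparametric nonresponse models (with discussion and rejoinder). \emph{Journal of the American Statistical Association}, 94:1096--1146.

\bibitem[Schr\"oder et al.(2026)]{schroder}
Schr\"oder, M., Oprescu, M., Feuerriegel, S., and Kallus, N. (2026). Causal inference on networks under misspecified exposure mappings: A partial identification framework. arXiv:2602.03459.

\bibitem[Setton et al.(2011)]{setton}
Setton, E., Marshall, J. D., Brauer, M., Lundquist, K. R., Hystad, P., Keller, P., and Cloutier-Fisher, D. (2011). The impact of daily mobility on exposure to traffic-related air pollution and health effect estimates. \emph{Journal of Exposure Science and Environmental Epidemiology}, 21:42--48.

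\bibitem[Shin et al.(2023)]{shin}
Shin, H., Braun, D., Irene, K., Audirac, M., and Antonelli, J. (2023). A spatial interference approach to account for mobility in air pollution studies with multivariate continuous treatments. arXiv:2305.14194.

\bibitem[Weinstein and Nevo(2023)]{weinstein}
Weinstein, B. and Nevo, D. (2023). Causal inference with misspecified network interference structure. arXiv:2302.11322.

\end{thebibliography}

\appendix

\section{Derivation of the exact bias}\label{app:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\mu=s+u$ and $1-\mu=r+u$,
\begin{equation}\label{eq:ids}
s(1-\mu)-u\mu=r\mu-u(1-\mu)=sr-u^2=v.
\end{equation}
By independence, the matrix $M$ on the left of \eqref{eq:xi} is the second moment matrix of the regressors. It is positive definite, because $C$ has operator norm at most one and $u^2<sr$. Define $(\lambda_w,\lambda_g)$ by
\begin{equation}\label{eq:normal}
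s\lambda_w+uC\lambda_g=\mu d_w,\qquad uC'\lambda_w+r\lambda_g=(1-\mu)d_g .
\end{equation}
The least squares normal equations show that the estimator converges to $\E(hm^*)$, where $h=\tau\lambda_w'\phi_w+(1-\tau)\lambda_g'\phi_g$. The bias $\E(hm^*)-\omega[m^*]$ is linear in $m^*$ and vanishes on the working model.

Again by independence, the bias involves $\tau^*$ only through $\E\tau^*$ and $\E\tau\tau^*$. We may therefore replace $\tau^*$ in \eqref{eq:model} by $\ell(\tau)=\ell_0(1-\tau)+(1-\ell_1)\tau$. After this replacement, $m^*$ is a member of the working model plus
\[
\ell_0(1-\tau)\beta_w'\phi_w+\ell_1\tau\beta_g'\phi_g .
\]
Evaluating the bias on these two terms gives $\bias=-\ell_0\beta_w'y_w-\ell_1\beta_g'y_g$, where
\[
y_w=(1-\mu)d_w-u\lambda_w-rC\lambda_g,\qquad y_g=\mu d_g-sC'\lambda_w-u\lambda_g .
\]
By \eqref{eq:normal} and \eqref{eq:ids},
\begin{align*}
sy_w+uCy_g&=s(1-\mu)d_w+u\mu Cd_g-u(s\lambda_w+uC\lambda_g)-sC(uC'\lambda_w+r\lambda_g)\\
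&=v(d_w-Cd_g),\\
uC'y_w+ry_g&=u(1-\mu)C'd_w+r\mu d_g-u(uC'\lambda_w+r\lambda_g)-rC'(s\lambda_w+uC\lambda_g)\\
&=v(d_g-C'd_w).
\end{align*}
Hence $(y_w,y_g)=v(\xi_w,\xi_g)$, which proves \eqref{eq:exact}. In the scalar model $d_w=d_g=1$ and $C=\rho$. So $(\xi_w,\xi_g)=(1-\rho)(r-\rho u,\ s-\rho u)/D$, which gives \eqref{eq:scalar}.

The best linear predictor of $\delta$ is $\ell(\tau)-\tau=\E\delta+(\tau-\mu)\Cov(\delta,\tau)/v$. Evaluating it at $0$ and $1$ gives $v\ell_0=\E(\delta g_0)$ and $v\ell_1=-\E(\delta g_1)$, where
\[
g_0=v-\mu(\tau-\mu),\qquad g_1=v+(1-\mu)(\tau-\mu).
\]
These functions satisfy
\[
\E g_0^2=v^2+\mu^2v=sv,\qquad \E g_1^2=v^2+(1-\mu)^2v=rv,\qquad \E g_0g_1=v^2-\mu(1-\mu)v=-uv.
\]
Thus $\bias=-\E(\delta g)$ with $g=c_wg_0-c_gg_1$ and $\|g\|=N$. The Cauchy--Schwarz inequality gives \eqref{eq:N}. If $N>0$, equality holds for $\delta=\epsilon g$. If $N=0$, it holds for $\delta=\epsilon$. When $\tau$ is bounded away from $0$ and $1$, we have $\tau+\delta\in[0,1]$ for small $\epsilon>0$.
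\end{proof}

\section{Derivation of the optimal constant}\label{app:constant}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We maximize $N$ over distributions of $\tau$. Put $x=\sqrt s$, $y=\sqrt r$ and $\theta=u/(xy)$. Since $v>0$ and $s+r+2u=1$,
\begin{equation}\label{eq:constraint}
x,y>0,\qquad0\le\theta<1,\qquad x^2+y^2+2\theta xy=1 .
\end{equation}
Conversely, every such triple with $\theta>0$ comes from a two-point distribution inside $(0,1)$. To see this, set $\mu=x^2+\theta xy$ and $v=x^2y^2(1-\theta^2)$. Then $\mu(1-\mu)=v+\theta xy$, so $k=[v/\{\mu(1-\mu)\}]^{1/2}$ lies in $(0,1)$. Put mass $1-\mu$ at $(1-k)\mu$ and mass $\mu$ at $\mu+k(1-\mu)$. This distribution has mean $\mu$ and variance $v$, and hence the required $s$, $r$ and $u$. By Theorem~\ref{thm:exact}, it attains equality in \eqref{eq:N}.

We have $D=x^2y^2(1-\rho^2\theta^2)$, $r-\rho u=y(y-\rho\theta x)$ and $s-\rho u=x(x-\rho\theta y)$. Substituting in \eqref{eq:N} gives, for every $\rho\in(-1,1)$,
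\begin{equation}\label{eq:NQ}
N^2=(1-\rho)^2\frac{1-\theta^2}{(1-\rho^2\theta^2)^2}\,Q,
\end{equation}
where
\[
Q=\beta_w^2(y-\rho\theta x)^2+\beta_g^2(x-\rho\theta y)^2+2\theta\beta_w\beta_g(y-\rho\theta x)(x-\rho\theta y).
\]
The expression is homogeneous in $(\beta_w,\beta_g)$ and is unchanged on exchanging $(\beta_w,x)$ with $(\beta_g,y)$. We may therefore take $\beta_g=1$ and $\beta_w=t\in[-1,1]$. With $z=\theta^2$, we get $Q=Q_1x^2+Q_2y^2+2\theta Q_3xy$, where
\[
Q_1=1-z+z(1-t\rho)^2,\qquad Q_2=t^2+\rho^2z-2t\rho z,\qquad Q_3=t(1+\rho^2z)-\rho(1+t^2).
\]
For $0\le\rho<1$,
\begin{align*}
Q_1-Q_2&=(1-t^2)(1-\rho^2z)\ge0,\\
Q_1-Q_3&=(1-t)(1-t\rho^2z)+\rho(1+t^2-2tz)\ge0 .
\end{align*}
By \eqref{eq:constraint}, $Q\le Q_1$. Moreover $Q\to Q_1$ as $y\to0$ with $\theta$ fixed.

Let $w=(1-z)/(1-\rho^2z)$, so that $1-w=z(1-\rho^2)/(1-\rho^2z)$. As $z$ ranges over $(0,1)$, so does $w$, and
\[
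\frac{(1-z)Q_1}{(1-\rho^2z)^2}=w\{w+L(1-w)\}.
\]
The derivative of the right side is $L-2(L-1)w$. If $L\le2$, it is nonnegative on $[0,1]$, and the supremum is $1$. If $L>2$, the maximum is at $w=L/\{2(L-1)\}$ and equals $L^2/\{4(L-1)\}$. Hence $\sup N=(1-\rho)\psi(L)$. The supremum is approached by the two-point distributions above, so the constant is optimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ignore}]
The first statement follows from \eqref{eq:equal}. For the second, let $(\tau,\tau^*)$ equal $(1,\frac12)$ with probability $1-\pi$ and $(0,1)$ with probability $\pi$. Then $u=0$, $r=\pi$, $s=1-\pi$, $\ell_0=1$ and $\ell_1=\frac12$. By \eqref{eq:scalar},
\[
|\bias|=(1-\rho)|\beta_g|\Big(\pi+\frac{1-\pi}2\Big)>(1-\rho)|\beta_g|\,\E(1-\tau^*).
\]
As $\pi\to0$, both $\|\delta\|$ and $\E(1-\tau^*)$ tend to $\frac12$.
\end{proof}

\section{Proofs of the bounds for a misspecified network}\label{app:network}

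\begin{proof}[Proof of Theorem~\ref{thm:minimax}(a) and Lemma~\ref{lem:general}]
Write $\langle f,g\rangle=\E(fg)$ and $\mathcal F=\cS_1+\spn(m^*)$. By Assumption~\ref{as:overlap} there is $a\in\mathcal F$ with $\omega[f]=\langle a,f\rangle$ for all $f\in\mathcal F$, and $\|a\|^2\le\bar V$. Let $h_k$ be the projection of $a$ on $\cS_k$, for $k=0,1$. Then $\|h_k\|^2=V_k$, and $\widehat\omega_{\cS_k}$ converges to
\begin{equation}\label{eq:limit}
\langle a,m_{\cS_k}\rangle=\langle h_k,m^*\rangle .
\end{equation}
Put $e=m^*-m$. Since $m\in\cS_0$, we have $\langle h_k,m\rangle=\omega[m]=\omega$ for both $k$. Also $\langle a,e\rangle=\omega[m^*]-\omega[m]=0$. The bias of the combined estimator is therefore
\[
\langle(1-\alpha)h_0+\alpha h_1,e\rangle=\langle(1-\alpha)h_0-\alpha(a-h_1),e\rangle .
\]
The function $a-h_1$ is orthogonal to $\cS_1$, which contains $h_0$, and $\|a-h_1\|^2\le\bar V-V_1$. By the Cauchy--Schwarz inequality,
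\[
\bias^2\le\cE^2\{(1-\alpha)^2V_0+\alpha^2(\bar V-V_1)\}=B^2 .
\]
Lemma~\ref{lem:general} is the case $\cS_0=\cS_1=\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
(a) Put $J=\Delta'\Sigma^{-1}\Delta$. Let $f=c(U)+\sum_jb_j(U)'Z_j$ and $b_+=\sum_jb_j(U)$. The shift changes $f$ by $b_+'\Delta$. By the Cauchy--Schwarz inequality and Assumption~\ref{as:shared},
\begin{equation}\label{eq:pointwise}
(b_+'\Delta)^2\le J\,b_+'\Sigma b_+\le\frac J\kappa\Var(f\mid U).
\end{equation}
Taking expectations and using Jensen's inequality gives $\omega[f]^2\le(J/\kappa)\|f\|^2$. So Assumption~\ref{as:overlap} holds with $\bar V=J/\kappa$.

The function $f_0=\Delta'\Sigma^{-1}(\bar Z-\Pi X)$ lies in $\cS$. The shares sum to one, so $\omega[f_0]=J$. Also $\|f_0\|^2\le J$. Hence $V_\cS=Jx$ for some $x\in[1,1/\kappa]$, and Lemma~\ref{lem:general} gives
\[
\bias^2\le\cE^2J\max_{1\le x\le1/\kappa}x(1-\kappa x)=\cE^2J\,\Psi(\kappa)^2 .
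\]

(b) Take $m=X'\gamma+\beta'\bar Z$, and put $\varepsilon_j=p_j^*-p_j$ and $T_j=\beta'(Z_j-\Pi X)$. Since $\sum_j\varepsilon_j=0$, we have $m^*-m=\sum_j\varepsilon_jT_j$. Consider the matrix with entries
\[
\Gamma_{jk}=\E(T_jT_k\mid U)-\kappa\beta'\Sigma\beta .
\]
It is positive semidefinite by Assumption~\ref{as:shared}. Its diagonal entries are at most $(1-\kappa)\beta'\Sigma\beta$, so all its entries are at most this in absolute value. Using $\sum_j\varepsilon_j=0$ again,
\[
\E\{(m^*-m)^2\mid U\}=\sum_{j,k}\varepsilon_j\varepsilon_k\Gamma_{jk}\le4(1-\kappa)\,\beta'\Sigma\beta\,\TV^2 .
\]
Take expectations and apply (a).

(c) Use the scalar model with $\rho=2\kappa-1$, $\beta_w=\beta_g=\beta\ne0$ and $m=\beta\bar Z$. Here $\TV=|\delta|$ and
\[
\cE=|\beta|\,\|\delta(W-G)\|=2\sqrt{1-\kappa}\,|\beta|\,\|\delta\|,
\]
so the bounds in (a) and (b) coincide. For $\kappa\ge1/2$ they equal $(1-\rho)|\beta|\|\delta\|$, which is optimal by Theorem~\ref{thm:constant}. For $\kappa<1/2$ they equal $\{(1-\kappa)/\kappa\}^{1/2}|\beta|\|\delta\|$. In \eqref{eq:NQ} take $x=y$ and $\theta=-\rho\in(0,1)$. Then $Q=\beta^2(1-\rho\theta)^2$, and
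\[
N^2=\beta^2\,\frac{1-\rho}{1+\rho}=\beta^2\,\frac{1-\kappa}{\kappa}.
\]
The corresponding two-point distribution attains the bound.

For the statement about all estimators, apply Theorem~\ref{thm:minimax}(b), proved below, with $\bar V=1/\kappa$ and $V_0=V_1=\max\{1,1/(2\kappa)\}$. Its two distributions have $\E\bar Z^2=1/V_0\le1$, so they satisfy Assumption~\ref{as:shared} with $\Sigma=1$ and $\Pi=0$. For these values $B=\cE\{V_0(1-\kappa V_0)\}^{1/2}=\Psi(\kappa)\cE$.
\end{proof}

\section{Proofs of the lower bound and of exact robustness}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(b)]
We use the standard two-point argument. Put
\[
\sigma^2=\frac1{V_1},\qquad k^2=\frac1{V_0}-\frac1{V_1},\qquad\varrho^2=1-\frac{V_1}{\bar V}\in(0,1),
\]
with nonnegative square roots. Let $A$, $A^*$ and $H$ be uniform on $\{-1,1\}$, with $\E(AA^*)=\varrho$ and $H$ independent of $(A,A^*)$. Then $\E(A^*\mid A,H)=\varrho A$ and $\E(A\mid A^*,H)=\varrho A^*$.

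\emph{Exposures and measured weights.} There are no covariates. If $k>0$, set $\tau\equiv\frac34$ and $d=2k$. If $k=0$, set $\tau\equiv\frac12$ and $d=1$. In both cases $(2\tau-1)d=k$. Define
\[
W=\sigma A+dH,\qquad G=\sigma A-dH,\qquad\text{so that}\quad\bar Z=\sigma A+kH .
\]
Since $\omega[\bar Z]=1$ and $\E\bar Z^2=1/V_0$, we have $V_{\cS_0}=V_0$. The function $f=b_1(W+G)/2+b_2(W-G)/2$ has $\omega[f]=b_1$ and $\|f\|^2=b_1^2\sigma^2+b_2^2d^2$. Hence $V_{\cS_1}=V_1$.

\emph{True weights and outcomes.} Define two models by
\[
\beta_\pm=\beta_0\mp B,\qquad\tau^*_\pm=\tau\pm\frac{B}{2d\beta_\pm}\Big(\frac\sigma\varrho A^*H+k\Big),
\]
where $\beta_0>B$ is large enough that $\tau^*_\pm\in[0,1]$. Since $W-G=2dH$ and $H^2=1$,
\begin{equation}\label{eq:mpm}
m^*_\pm=\beta_\pm\bar Z^*_\pm=\beta_\pm\bar Z\pm B\Big(\frac\sigma\varrho A^*+kH\Big).
\end{equation}
Choose a constant $y_0$ larger than both $|m^*_+|$ and $|m^*_-|$. In each model let $Y\in\{-y_0,y_0\}$ have conditional mean $m_\pm^*$ given $(A,A^*,H)$. Define the potential outcomes by $Y(z)=Y+m^*_\pm(z,U)-m^*_\pm(Z,U)$. Mean unconfoundedness holds, and $\omega=\beta_\pm$.

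\emph{The conditions of part (a).} With $m=\beta_\pm\bar Z$ we have $\omega[m]=\omega$. By \eqref{eq:mpm},
\[
\|m^*_\pm-m\|^2=B^2\Big(\frac{\sigma^2}{\varrho^2}+k^2\Big)=B^2\Big(\frac1{V_0}+\frac1{\bar V-V_1}\Big)=\cE^2 .
\]
The vector $U$ is a function of $(A^*,H)$. Given $(A^*,H)$, the only random part of $Z=(W,G)'$ is $\sigma A\one$, and $A$ has conditional variance $1-\varrho^2$. By the law of total covariance,
\[
\Cov(Z\mid U)\succeq\sigma^2(1-\varrho^2)\one\one'=\one\one'/\bar V .
\]
The argument in \eqref{eq:pointwise} now gives Assumption~\ref{as:overlap} with this $\bar V$.

\emph{Equality of the observed laws.} The distribution of $(W,G,\tau)$ is the same in both models, and $(W,G)$ is a one-to-one function of $(A,H)$. By \eqref{eq:mpm},
\[
\E(Y\mid W,G)=\beta_\pm\bar Z\pm B(\sigma A+kH)=\beta_0\bar Z
\]
in both models. As $Y$ takes only two values, this mean determines its conditional law. The observed data therefore have the same distribution, while $|\beta_+-\beta_-|=2B$. For any estimator $\widetilde\omega$ we have $|\widetilde\omega-\beta_+|+|\widetilde\omega-\beta_-|\ge2B$. Taking expectations or probability limits under the common law proves the remaining claims.
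\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
It suffices to find $a\in\cS_1$ with $\E(af)=\omega[f]$ for all $f\in\cS_1+\spn(m^*)$. In that case $h_1=a$ in \eqref{eq:limit}, so the estimator converges to $\E(am^*)=\omega$, and $V_{\cS_1}=\|a\|^2$.

(i) Let $d=(d_w',d_g')'$ and $a=d'(\E\phi\phi')^{-1}\phi$. Every $f$ in question has the form $b(\tau,\tau^*)'\phi$. By independence, $\E(af)=(\E b)'d=\omega[f]$.

(ii) Every $f$ in question has the form $c(U)+b(U)'Z$. Since $\E(a\mid U)=0$, we have $\E(af\mid U)=b(U)'(\one\otimes\Delta)$, which is the change in $f$ under the shift. The change in $a$ itself is $(\one\otimes\Delta)'\Omega^{-1}(\one\otimes\Delta)=\Var(a\mid U)$. So \eqref{eq:pointwise} gives $\Var(a\mid U)\le J/\kappa$. In particular $a$ is square integrable, $\E(af)=\omega[f]$, and $V_{\cS_1}=\|a\|^2\le J/\kappa\le V_\cS/\kappa$.

(iii) By conditional independence, $R$ is a function of $(Z,p,X)$. A change of measure gives $\omega[f]=\E\{(R-1)f\}$ for every square integrable $f$. Take $a=R-1$.
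\end{proof}

\end{document}
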